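\documentclass[11pt,reqno]{article}

\title{The speed of random walks on unimodular graphs\\ with infinite mean degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{que}{Question}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
We prove that simple random walk on an ergodic unimodular random tree with infinite mean degree has speed one. This settles a case left open by Benjamini, Lyons and Schramm. We obtain the same conclusion for all simple graphs that exclude a finite minor, planar graphs in particular, with no assumption on growth or on the number of ends. The proof attaches to each vertex a fractional cut of bounded $\ell^2$-norm and shows that the cuts met along a trajectory are almost orthogonal. It also gives a lower bound on the speed that depends only on the mean degree and the excluded minor. If no minor is excluded, the speed need not exist.
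\end{abstract}

\section{Introduction}
Laws of large numbers for random walks on random graphs are usually proved by looking at the graph from the position of the walker. If the rooted graph $(G,o)$ is unimodular, this view becomes stationary once the law of $(G,o)$ is biased by the degree of the root. The biased law can be normalized only when the mean degree
$$\Delta=\E[\deg o]$$
is finite. In this paper we determine the speed of simple random walk $(X_n)_{n\geq0}$ when $\Delta=\infty$, for trees and more generally for graphs with an excluded minor.

Trees already show the mechanism. At a vertex $x\neq X_0$ exactly one edge leads back towards $X_0$, so the distance to $X_0$ has drift $1-2/\deg x$. The degree-biased measure is invariant even when its mass is infinite, and the function $1/\deg$ has integral $1$ with respect to it. An ergodic theorem for infinite measures then shows that the time average of $1/\deg X_n$ vanishes. Hence, apart from a negligible fraction of its steps, the walk always enters a subtree from which it does not return.

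Cycles raise two difficulties. First, the drift is no longer a local quantity: even in a planar graph, all the neighbors of a vertex of large degree may be closer to $X_0$ than the vertex itself. Second, there is no stationary probability measure to work with, so the scale on which shortcuts appear could grow with time. We therefore need an argument that excludes shortcuts of all lengths at once.

Subsections \ref{intr:trees} and \ref{intr:minor} give the background and the results. Section \ref{sec:not} fixes the notation, proves the ergodic theorem and treats trees. In Section \ref{sec:barrier} we construct the \emph{barriers} that replace the cut vertices of a tree, and in Section \ref{sec:main} we follow them along the walk. Section \ref{sec:discussion} contains counterexamples and questions.

\subsection{Unimodular random trees}\label{intr:trees}
The \emph{speed} of the walk is the limit of $d(X_0,X_n)/n$, where $d$ is the graph distance. It was computed by Lyons, Pemantle and Peres \cite{LPP} for Galton--Watson trees and by H\"aggstr\"om \cite{Hag} for invariant percolation on regular trees. Aldous and Lyons \cite[Theorem 4.9]{AL} showed that it equals $1-2/\Delta$ on every infinite ergodic unimodular tree with $\Delta<\infty$. In particular it is positive when $2<\Delta<\infty$. Benjamini, Lyons and Schramm \cite{BLS} recall this positivity result and state that the case of infinite mean degree is open. Our first theorem covers that case. Throughout, $1/\infty=0$.

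\begin{thm}\label{thm:tree}
Let $(G,o)$ be an infinite, locally finite, ergodic unimodular random tree with mean degree $\Delta\leq\infty$. Then
$$\frac{d(X_0,X_n)}{n}\xrightarrow[n\to\infty]{a.s.}1-\frac2\Delta .$$
In particular, the speed equals $1$ if the mean degree is infinite.
\end{thm}

\begin{rem}
Every unimodular law is a mixture of ergodic ones, see \cite[Section 4]{AL}. Without ergodicity, Theorem \ref{thm:tree} thus holds with $\Delta$ replaced by $\E[\deg o\mid\I]$, where $\I$ is the $\sigma$-algebra of events that do not depend on the root.
\end{rem}

\subsection{Graphs with an excluded minor}\label{intr:minor}
If $\Delta<\infty$, the speed exists on every unimodular graph by the subadditive ergodic theorem, and it is constant in the ergodic case \cite[Proposition 4.8]{AL}. It is positive if, in addition, the graph is invariantly non-amenable and grows at most exponentially, see \cite{BLS99} and \cite[Section 8]{AL}. Angel, Hutchcroft, Nachmias and Ray \cite{AHNR} developed a detailed theory of unimodular planar maps, again for finite mean degree. We do not know of an earlier general result on the speed when $\Delta=\infty$. Even its existence is then in doubt: in Example \ref{ex:osc} the ratio $d(X_0,X_n)/n$ oscillates between $0$ and $1$.

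Our main result is that Theorem \ref{thm:tree} has a counterpart in every proper minor-closed class of graphs. The case $r=5$ includes all planar graphs.

\begin{thm}\label{thm:main}
For every $r\geq3$ there is a constant $C_r$ with the following property. Let $(G,o)$ be an infinite, simple, locally finite, ergodic unimodular random graph with mean degree $\Delta\leq\infty$, and assume that almost surely $G$ has no $K_r$ minor. Then $d(X_0,X_n)/n$ converges almost surely to a constant $v$, and
$$v\geq 1-C_r\,\Delta^{-1/6}.$$
In particular, $v=1$ if the mean degree is infinite.
\end{thm}

No condition on volume growth is needed. For finite $\Delta$ the bound says something only when $\Delta$ is large.

\begin{rem}
The proof borrows several tools. Producing vertex weights of small $\ell^2$-norm from a crossing inequality for multicommodity flows is the method of Biswal, Lee and Rao \cite{BLR} and of Kelner, Lee, Price and Teng \cite{KLPT}. Theorem \ref{thm:barrier} is a variant of their spreading theorems. Lee \cite{Lee} applied such weights to random walks on limits of finite graphs. Removing a poorly expanding part of the graph and watching the walk on the rest is an idea of Vir\'ag \cite{Vir}, and the use of orientations to bound spectral radii appears in Hayes \cite{Hay}. What we add is the use of a separate weight at every step of the walk, together with Lemmas \ref{lem:dist} and \ref{lem:L2}, which turn these weights into a lower bound on the graph distance.
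\end{rem}

\section{Notation and Preliminaries}\label{sec:not}

\subsection{Graphs and minors}
Unless stated otherwise, $G=(V,E)$ is simple, infinite, connected and locally finite, and $x\sim y$ means that $x$ and $y$ are neighbors. A \emph{path} is finite and self-avoiding, and may consist of a single vertex. We often identify it with its vertex set. For $f:V\to[0,\infty)$ the \emph{$f$-weight} of $U\subset V$ is $f(U)=\sum_{w\in U}f(w)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2(V)$ with the counting measure.

The graph $G$ has a \emph{$K_r$ minor} if it contains $r$ disjoint connected sets, any two of which are joined by an edge. We fix $r\geq3$. A theorem of Mader \cite{Mad} states that a finite simple graph of sufficiently large average degree contains a subdivision of any prescribed complete graph. So there is an integer $A=A(r)\geq1$ such that
\begin{equation}\label{eq:mader}
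\begin{array}{c}
\mbox{every simple graph with $k$ vertices and more than $Ak$ edges}\\
\mbox{contains a subdivision of $K_{r^2}$.}
\end{array}
\end{equation}
Let $Pf(x)=\frac1{\deg x}\sum_{y\sim x}f(y)$ be the transition operator of simple random walk.

\begin{lem}\label{lem:sparse}
Let $G$ have no $K_r$ minor. For all $U\subset V$ and $f:V\to[0,\infty)$,
$$\sum_{x\in U}\deg (x)\,Pf(x)^2\leq 4A\sum_{y\in V}f(y)^2\Big(1+\sum_{x\in U,\,x\sim y}\frac1{\deg x}\Big).$$
\end{lem}

\begin{proof}
By \eqref{eq:mader}, every finite subgraph of $G$ has a vertex of degree at most $2A$. Removing such vertices one at a time, we can orient any finite subgraph so that all out-degrees are at most $2A$. By compactness, $G$ has such an orientation too. Separating outgoing and incoming edges and using the Cauchy--Schwarz inequality, we get
$$\Big(\sum_{y\sim x}f(y)\Big)^2\leq 4A\sum_{y:\,x\to y}f(y)^2+2\deg(x)\sum_{y:\,y\to x}f(y)^2.$$
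Divide by $\deg x$ and sum over $x\in U$. Each $y$ appears in the last sum for at most $2A$ vertices $x$.
\end{proof}

\subsection{Use of constants}
The constants
$$A,\qquad D=512A,\qquad c_0=(9A)^{-2}$$
keep their values throughout. The letter $C$ denotes a finite constant that depends only on $r$ and may differ between occurrences.

\subsection{Random walks on unimodular graphs}
A random rooted graph $(G,o)$ is \emph{unimodular} if it satisfies the mass transport principle
\begin{equation}\label{eq:mtp}
\E\Big[\sum_{x\in V}F(G,o,x)\Big]=\E\Big[\sum_{x\in V}F(G,x,o)\Big]
\end{equation}
for every non-negative Borel function $F$ of isomorphism classes of doubly rooted graphs. It is \emph{ergodic} if $\I$ is trivial. By \eqref{eq:mtp}, a property that almost surely holds at the root almost surely holds at every vertex.

Given $(G,o)$, let $(X_t)_{t\geq0}$ be simple random walk started at $o$, and let $\F_t$ be generated by $G$ and $X_0,\ldots,X_t$. For a Borel function $h$ of rooted graphs we write $h(x)$ for $h(G,x)$. The degree-biased measure $m$ is defined by
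$$\int h\,dm=\E[\deg(o)\,h(o)].$$
It is $\sigma$-finite and has total mass $\Delta$. If $U\subset V$ is a set defined in a Borel way from the unrooted graph, we put $m(U)=\E[\deg(o)\1_{o\in U}]$.

The isomorphism classes of $(G,X_t)$ form a Markov chain with transition operator $P$. By \eqref{eq:mtp}, the measure $m$ is reversible for this chain, hence invariant. Since the law of $(G,o)$ is bounded above by $m$, so is the law of $(G,X_t)$. Therefore
\begin{equation}\label{eq:dom}
\E[\,|h(X_t)|\,]\leq\Big(\int h^2\,dm\Big)^{1/2}\quad\mbox{for all }t\geq0.
\end{equation}

The following lemma is well known for $\Delta<\infty$, see \cite[Section 4]{AL}.

\begin{lem}\label{lem:ergodic}
Let $(G,o)$ be unimodular and ergodic, with $\Delta\leq\infty$. For every $h\in L^1(m)$,
$$\frac1n\sum_{t<n}h(X_t)\xrightarrow[n\to\infty]{a.s.}\frac1\Delta\int h\,dm .$$
\end{lem}

\begin{proof}
Let $\nu$ be the measure on trajectories of the chain $(G,X_t)_{t\geq0}$ with initial measure $m$. It is $\sigma$-finite and shift-invariant, and it has the same null sets as the law of the trajectory under $\P$. Birkhoff's theorem for $\sigma$-finite measures \cite[Theorem 1.14]{Wal} states that the averages converge $\nu$-almost everywhere to a shift-invariant function $h^*\in L^1(\nu)$, and that $\int h^*d\nu=\int h\,dm$ if $\nu$ is finite.

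Let $I$ be a shift-invariant event with $\nu(I)<\infty$, and let $u(G,x)$ be its probability for the chain started at $(G,x)$. Then $Pu=u$. Moreover $0\leq u\leq1$ and $\int u\,dm=\nu(I)$, so $u\in L^2(m)$. Reversibility gives
$$\E\Big[\sum_{y\sim o}(u(o)-u(y))^2\Big]=2\int u\,(u-Pu)\,dm=0.$$
Hence $u$ is almost surely constant on $G$. By ergodicity it equals a deterministic constant $u_0$.

If $\Delta=\infty$, the integrability of $u$ forces $u_0=0$, that is, $\nu(I)=0$. Taking $I=\{|h^*|>\eps\}$ shows that $h^*=0$. If $\Delta<\infty$, then $u_0\in\{0,1\}$ by L\'evy's zero-one law. In that case $\nu$ is ergodic and $h^*$ is the constant $\Delta^{-1}\int h\,dm$.
\end{proof}

\subsection{Trees}
\begin{proof}[Proof of Theorem \ref{thm:tree}]
On a tree,
$$\E[d(o,X_{t+1})-d(o,X_t)\mid\F_t]=1-\frac{2}{\deg X_t}\1_{X_t\neq o}.$$
The walk on an infinite graph is transient or null recurrent, so its visits to $o$ have frequency zero. By the strong law for martingales with bounded increments, almost surely
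$$d(o,X_n)=n-2\sum_{t<n}\frac1{\deg X_t}+o(n).$$
Apply Lemma \ref{lem:ergodic} to $h=1/\deg$, for which $\int h\,dm=1$.
\end{proof}

\section{Barriers and distances}\label{sec:barrier}

\subsection{The construction}
This section is deterministic, and $G$ is a graph without a $K_r$ minor.

We first describe the aim informally. In a tree, a vertex $x$ separates any given vertex $z$ from all but at most one of the neighbors of $x$. In a planar graph no set of bounded size need do this, since the neighbors of $x$ may be attached to a large grid. We use instead a weight function $\varphi_x$, the \emph{barrier} at $x$, such that it costs at least $1$ to travel from $z$ to a typical neighbor of $x$. Its total mass may be large, but its $\ell^2$-norm is bounded.

\begin{thm}\label{thm:barrier}
Let $0<\delta\leq1$ and $B=5/(c_0\delta^2)$. There are functions $\varphi_x:V\to[0,1]$, $x\in V$, such that:
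\begin{itemize}
\item[(i)] $\varphi_x(x)=1$ and $\|\varphi_x\|^2\leq B$;
\item[(ii)] for every $z\in V$, at most $\delta\deg x$ neighbors of $x$ are joined to $z$ by a path of $\varphi_x$-weight less than $1$;
\item[(iii)] $\varphi_x(w)$ is a Borel function of the isomorphism class of $(G,x,w)$.
\end{itemize}
\end{thm}

The proof rests on a crossing inequality. Let $\pi$ be a finitely supported probability measure on $V$. A \emph{$\pi$-flow} is a finitely supported measure $\mu$ on oriented paths which, for all $y,y'\in V$, gives mass at most $\pi(y)\pi(y')$ to the paths from $y$ to $y'$. The pair $(y,y')$ is \emph{saturated} if equality holds. We write $|\mu|\leq1$ for the total mass and
$$f_\mu(w)=\mu\{\gamma:\ w\in\gamma\}$$
for the load at $w$. Inequalities of the following type are due to \cite{BLR,KLPT}. We include a proof, in which the passage through a subdivided clique follows Korhonen and Lokshtanov \cite{KL}.

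\begin{lem}\label{lem:cross}
Every $\pi$-flow satisfies $\|f_\mu\|^2\geq c_0|\mu|^3$.
\end{lem}

\begin{proof}
We may assume $q=|\mu|>0$. Let $k=\lceil 8A/q\rceil$, so that $8\leq k\leq9A/q$. Sample $y_1,\ldots,y_k$ independently from $\pi$. Given these points, and independently for each pair $i<j$, choose at most one path $\gamma_{ij}$ from $y_i$ to $y_j$, the path $\gamma$ being chosen with probability $\mu(\gamma)/(\pi(y_i)\pi(y_j))$. Let $H$ be the graph on $\{1,\ldots,k\}$ whose edges are the pairs that received a path.

We have $\P[\gamma_{ij}=\gamma]=\mu(\gamma)$, and the choices for disjoint pairs of indices are independent. Call two edges of $H$ a \emph{conflict} if they have no common endpoint but their paths intersect. The expected number of edges is $q\binom k2\geq qk^2/4$. The expected number of conflicts is at most $k^4\|f_\mu\|^2/8$. Deleting one edge from each conflict leaves a graph $H'$ without conflicts.

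We claim that $H'$ has at most $Ak$ edges. Otherwise it contains a subdivision of $K_{r^2}$. The graph obtained from $K_r$ by inserting two vertices in every edge has $r^2$ vertices. So $H'$ contains a subdivision of $K_r$ in which any two branch vertices $u,v$ are joined by a path $L_{uv}$ with at least three edges. Let $W_u$ be the union of the $\gamma_e$ over the edges $e$ of this subdivision that are incident to $u$. Let $M_{uv}$ be the union of the $\gamma_e$ over the edges of $L_{uv}$ other than the first and the last. These sets are connected, and $M_{uv}$ meets $W_u$ and $W_v$. Since there are no conflicts, the sets $W_u$ are pairwise disjoint, the sets $M_{uv}$ are pairwise disjoint, and $M_{uv}$ misses $W_{u'}$ for $u'\neq u,v$. A shortest path from $W_u$ to $W_v$ within each $M_{uv}$ now yields a $K_r$ minor of $G$. This contradiction proves the claim.

Taking expectations,
$$\frac{qk^2}4-\frac{k^4}8\|f_\mu\|^2\leq Ak\leq\frac{qk^2}8,$$
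and so $\|f_\mu\|^2\geq q/k^2\geq c_0q^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Let $\pi$ be uniform on the neighbors of $x$, put $\theta=c_0\delta^4$, and consider
$$J(\mu)=2\theta|\mu|-\|f_\mu\|^2.$$
The $\pi$-flows whose paths lie in the ball of radius $j\geq1$ around $x$ form a compact convex set. Let $\mu_j$ maximize $J$ on this set, and put $J_j=J(\mu_j)$ and $f_j=f_{\mu_j}$. The sequence $(J_j)$ is non-decreasing and bounded by $2\theta$. For any two flows,
$$J\Big(\frac{\mu+\mu'}2\Big)=\frac{J(\mu)+J(\mu')}2+\frac14\|f_\mu-f_{\mu'}\|^2.$$
It follows that $f_j$ does not depend on the choice of the maximizer, and that $\|f_j-f_l\|^2\leq2(J_l-J_j)$ for $j\leq l$. So $f_j$ converges in $\ell^2(V)$ to some $f$. Define
$$\varphi_x(x)=1,\qquad\varphi_x(w)=\min\{1,2f(w)/\theta\}\quad\mbox{for }w\neq x.$$
Each $f_j$ is canonically determined by a finite ball around $x$, which gives (iii).

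The function $\lambda\mapsto J(\lambda\mu_j)$ attains its maximum over $[0,1]$ at $\lambda=1$. Hence $\|f_j\|^2\leq\theta|\mu_j|$. Together with Lemma \ref{lem:cross} this yields
\begin{equation}\label{eq:mass}
|\mu_j|\leq\delta^2\quad\mbox{and}\quad\|f_j\|^2\leq\theta\delta^2.
\end{equation}
Thus $\|\varphi_x\|^2\leq1+4\delta^2/\theta\leq B$, which proves (i).

Let $U$ be the set of neighbors of $x$ that are joined to $z$ by a path of $\varphi_x$-weight less than $1$. On such a path $\varphi_x=2f/\theta$, so its $f$-weight is less than $\theta/2$. Hence every pair $(y,y')\in U\times U$ is joined by a path $\gamma$ with $f(\gamma)<\theta$. For large $j$ these finitely many paths lie in the ball of radius $j$ and satisfy $f_j(\gamma)<\theta$. Adding mass to $\mu_j$ on $\gamma$ changes $J$ at rate $2\theta-2f_j(\gamma)>0$. By maximality, every pair in $U\times U$ is therefore saturated by $\mu_j$. Now \eqref{eq:mass} gives $\pi(U)^2\leq|\mu_j|\leq\delta^2$, which is (ii).
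\end{proof}

\subsection{A lower bound on the distance}
A geodesic between the endpoints of a trajectory has to pay for most of the barriers met on the way. If the barriers are almost orthogonal, it needs about one vertex for each of them.

\begin{lem}\label{lem:dist}
Let $x_0\sim x_1\sim\cdots\sim x_n$ and $O\subset V$. Define
\begin{align*}
b_n&=\#\{t<n:\ \mbox{some path from $x_0$ to $x_{t+1}$ has $\varphi_{x_t}$-weight less than $1$}\},\\
e_n&=\#\{t<n:\ x_t\notin O\},\\
\Theta_n&=\sum_{s<t<n,\ x_s,x_t\in O}\langle\varphi_{x_s},\varphi_{x_t}\rangle.
\end{align*}
Then $d(x_0,x_n)\geq n-1-b_n-2e_n-4\Theta_n$.
\end{lem}

\begin{proof}
Write $\varphi_t$ for $\varphi_{x_t}$. Let $\Pi$ consist of the vertices of a geodesic from $x_0$ to $x_n$ and of the vertices $x_t\notin O$ with $t<n$. Let $T$ be the set of times $t<n$ that are counted neither in $b_n$ nor in $e_n$. Then
\begin{equation}\label{eq:sizes}
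|\Pi|\leq d(x_0,x_n)+1+e_n,\qquad|T|\geq n-b_n-e_n.
\end{equation}

Fix $s\in T$. The geodesic together with $\{x_{s+1},\ldots,x_n\}$ contains a path from $x_0$ to $x_{s+1}$, and this path has $\varphi_s$-weight at least $1$. Since $\varphi_t(x_t)=1$, we have $\varphi_s(x_t)\leq\langle\varphi_s,\varphi_t\rangle$. Therefore
\begin{equation}\label{eq:pay}
\varphi_s(\Pi)\geq1-\sum_{t:\ s<t<n,\ x_t\in O}\langle\varphi_s,\varphi_t\rangle.
\end{equation}
Put
$$\psi_s=\frac{\varphi_s\1_\Pi}{\max\{1,\varphi_s(\Pi)\}}\quad\mbox{and}\quad S=\sum_{s\in T}\psi_s.$$
The total mass of $\psi_s$ is $\min\{1,\varphi_s(\Pi)\}$, so \eqref{eq:pay} gives $S(\Pi)\geq|T|-\Theta_n$. Furthermore $\|\psi_s\|\leq1$ and $0\leq\psi_s\leq\varphi_s$, so $\|S\|^2\leq|T|+2\Theta_n$. Summing the inequality $1\geq2S(w)-S(w)^2$ over $w\in\Pi$, we obtain
$$|\Pi|\geq2S(\Pi)-\|S\|^2\geq|T|-4\Theta_n.$$
The lemma follows from \eqref{eq:sizes}.
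\end{proof}

\section{Unimodular graphs with an excluded minor}\label{sec:main}
From now on $(G,o)$ is as in Theorem \ref{thm:main}. We have to choose the set $O$ in Lemma \ref{lem:dist} and to estimate $\Theta_n$. The integrals below are taken against $m$, whose mass may be infinite, and we need bounds on them that do not depend on $\Delta$.

\subsection{The core}
Let $U_0=\{x:\deg x<D\}$. Let $U_{j+1}$ consist of $U_j$ and of all vertices that have more than three quarters of their neighbors in $U_j$. The \emph{core} of $G$ is
$$O=V\setminus\bigcup_{j\geq0}U_j.$$
For $x\in O$, let $\rho(x)$ be the proportion of neighbors of $x$ that lie outside $O$. By construction and local finiteness,
\begin{equation}\label{eq:core}
\deg x\geq D\quad\mbox{and}\quad\rho(x)\leq3/4\qquad\mbox{for all }x\in O.
\end{equation}

\begin{lem}\label{lem:core}
We have $m(V\setminus O)\leq3D$ and $\E[\deg(o)\rho(o)\1_{o\in O}]\leq3D$.
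\end{lem}

\begin{proof}
Put $e(U,U')=\E[\1_{o\in U}\#\{y\in U':y\sim o\}]$. This is symmetric in $U$ and $U'$ by \eqref{eq:mtp}. Let $p_j=e(U_j,V\setminus U_j)$ and $N_j=U_{j+1}\setminus U_j$. Then $p_0\leq m(U_0)\leq D$. If $p_j<\infty$, then $\frac34m(N_j)\leq e(N_j,U_j)\leq p_j$ is finite, and
$$p_{j+1}=p_j-e(U_j,N_j)+e(N_j,V\setminus U_{j+1})\leq p_j-\tfrac34m(N_j)+\tfrac14m(N_j).$$
By induction $\sum_jm(N_j)\leq2p_0\leq2D$, which gives the first bound. The second quantity equals $e(O,V\setminus O)$ and is therefore at most $m(V\setminus O)$.
\end{proof}

For $x,y\in O$, let $Q(x,y)$ be the probability that the walk started at $x$ visits $O$ at some positive time and is at $y$ on the first such visit. For functions on $O$ we write $\|f\|_O^2=\sum_{x\in O}\deg(x)f(x)^2$.

\begin{lem}\label{lem:Q}
There is a Borel function $\kappa\geq0$ of rooted graphs with $\E[\kappa(o)]\leq7D$ such that, for all $f:O\to[0,\infty)$,
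$$\|Qf\|_O\leq\frac78\|f\|_O\qquad\mbox{and}\qquad\|Qf\|_O^2\leq\sum_{y\in O}\kappa(y)f(y)^2.$$
\end{lem}

\begin{proof}
Extend $f$ by zero outside $O$. On $O$ we have $Qf=Pf+Rf$, where $R$ is the contribution of the trajectories whose first step leaves $O$. Reversing trajectories shows that $\deg(x)R(x,y)$ is symmetric, and clearly $\sum_yR(x,y)\leq\rho(x)\leq3/4$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:R}
\|Rf\|_O^2\leq\frac34\sum_{x,y\in O}\deg(x)R(x,y)f(y)^2\leq\frac34\sum_{y\in O}\deg(y)\rho(y)f(y)^2.
\end{equation}
In particular $\|Rf\|_O\leq\frac34\|f\|_O$. By Lemma \ref{lem:sparse} with $U=O$ and by \eqref{eq:core},
$$\|Pf\|_O^2\leq4A\sum_{y\in O}f(y)^2\,\frac{2\deg y}D=\frac1{64}\|f\|_O^2.$$
This proves the first inequality. By Lemma \ref{lem:sparse} and \eqref{eq:R}, the second one holds with
$$\kappa(y)=8A\Big(1+\sum_{x\sim y}\frac1{\deg x}\Big)+2\deg(y)\rho(y)\1_{y\in O}.$$
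The mass transport principle gives $\E[\sum_{x\sim o}1/\deg x]=1$. With Lemma \ref{lem:core} we conclude that $\E[\kappa(o)]\leq16A+6D\leq7D$.
\end{proof}

In the second inequality the weight $\deg$, whose mean may be infinite, has been replaced by a weight with finite mean. This is what allows us to treat $\Delta=\infty$.

\subsection{Overlaps of barriers}
Fix $0<\delta\leq1$, and let $\varphi_x$ and $B$ be given by Theorem \ref{thm:barrier}. For $x\in O$ and $k\geq1$ define
$$\Psi^k_x=\sum_{y\in O}Q^k(x,y)\,\varphi_y\in\ell^2(V),\qquad g_k(x)=\|\Psi^k_x\|.$$
For $x\notin O$ put $g_k(x)=0$. By Theorem \ref{thm:barrier}(iii), each $g_k$ is a Borel function of rooted graphs.

\begin{lem}\label{lem:L2}
For all $k\geq1$,
$$\Big(\int g_k^2\,dm\Big)^{1/2}\leq\sqrt{7DB}\,\Big(\frac78\Big)^{k-1}.$$
\end{lem}

\begin{proof}
We exchange the roles of the center of a barrier and of the point where it is evaluated. Let $f(y)=\varphi_y(o)$ for $y\in O$, so that $\Psi_x^k(o)=Q^kf(x)$. By \eqref{eq:mtp},
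$$\int g_k^2\,dm=\E\Big[\1_{o\in O}\deg(o)\sum_{w\in V}\Psi^k_o(w)^2\Big]=\E\Big[\sum_{x\in O}\deg(x)\Psi_x^k(o)^2\Big]=\E\big[\|Q^kf\|_O^2\big].$$
By Lemma \ref{lem:Q}, this is at most $(7/8)^{2(k-1)}$ times
$$\E\Big[\sum_{y\in V}\kappa(y)\varphi_y(o)^2\Big]=\E\big[\kappa(o)\|\varphi_o\|^2\big]\leq7DB,$$
where we used \eqref{eq:mtp} once more.
\end{proof}

Let $b_n$, $e_n$ and $\Theta_n$ be the quantities of Lemma \ref{lem:dist} for the trajectory $X_0,\ldots,X_n$ and the core $O$. By Lemmas \ref{lem:ergodic} and \ref{lem:core},
\begin{equation}\label{eq:e}
\lim_{n\to\infty}\frac{e_n}n\leq\frac{3D}\Delta\quad\mbox{a.s.}
\end{equation}

\begin{lem}\label{lem:overlap}
If $6D\leq\Delta\leq\infty$, then almost surely
$$\limsup_{n\to\infty}\frac{\Theta_n}n\leq\frac{8\sqrt{7D}\,B}{\sqrt\Delta}.$$
\end{lem}

\begin{proof}
By \eqref{eq:e} the walk visits $O$ infinitely often. Let $\tau_0<\tau_1<\cdots$ be the times of these visits, let $Y_i=X_{\tau_i}$, and let $N(n)=\#\{i:\tau_i<n\}\leq n$. For $i\geq0$ and $k\geq1$ set
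$$\xi_{i,k}=\langle\varphi_{Y_i},\varphi_{Y_{i+k}}\rangle\in[0,B],\qquad\bar\xi_{i,k}=\E[\xi_{i,k}\mid\F_{\tau_i}].$$
Then $\Theta_n\leq\sum_{i<N(n)}\sum_{k\geq1}\xi_{i,k}$, and the strong Markov property gives
\begin{equation}\label{eq:cond}
\bar\xi_{i,k}=\langle\varphi_{Y_i},\Psi^k_{Y_i}\rangle\leq\sqrt B\,g_k(Y_i).
\end{equation}

We first discard large values of $k$. By \eqref{eq:cond}, \eqref{eq:dom} and Lemma \ref{lem:L2},
$$\E\Big[\sum_{i\geq0}\ \sum_{k>\tau_i^{1/8}}\xi_{i,k}\Big]\leq\sqrt B\sum_{t\geq0}\ \sum_{k>t^{1/8}}\E[g_k(X_t)]<\infty.$$
So the sum of the $\xi_{i,k}$ with $i<N(n)$ and $k>n^{1/8}$ is almost surely bounded in $n$.

Next we replace the remaining terms by their conditional means. The variable $\xi_{i,k}$ is $\F_{\tau_{i+k}}$-measurable. Hence, for fixed $k$ and for $i$ running through a fixed residue class modulo $k$, the variables $\xi_{i,k}-\bar\xi_{i,k}$ are martingale differences bounded by $B$. There are at most $n^{1/4}$ such martingales with $k\leq n^{1/8}$. By Azuma's inequality, the probability that one of them exceeds $n^{2/3}$ within its first $n$ steps is at most
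$$n^{5/4}\exp\big(-n^{1/3}/(2B^2)\big).$$
This is summable in $n$. So almost surely, for all large $n$,
$$\sum_{k\leq n^{1/8}}\ \sum_{i<N(n)}(\xi_{i,k}-\bar\xi_{i,k})\leq n^{11/12}.$$

Let $g=\sum_{k\geq1}g_k$. The last two steps, \eqref{eq:cond} and the Cauchy--Schwarz inequality show that almost surely
$$\frac{\Theta_n}n\leq\frac{\sqrt B}n\sum_{t<n}g(X_t)+o(1)\leq\sqrt B\,\Big(\frac1n\sum_{t<n}g(X_t)^2\Big)^{1/2}+o(1).$$
By Lemma \ref{lem:L2}, $(\int g^2dm)^{1/2}\leq8\sqrt{7DB}$. It remains to apply Lemma \ref{lem:ergodic} to $g^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
If $\Delta<\infty$, the limit $v$ exists and is constant by \cite[Proposition 4.8]{AL}. In all cases $d(X_0,X_n)\leq n$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\liminf_{n\to\infty}\frac{d(X_0,X_n)}n\geq1-C_r\Delta^{-1/6}\quad\mbox{a.s.}
\end{equation}
Taking $C_r\geq(6D)^{1/6}$, we may assume that $\Delta\geq6D$.

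Fix $0<\delta\leq1$. Given $\F_t$, the vertex $X_{t+1}$ is a uniform neighbor of $X_t$. By Theorem \ref{thm:barrier}(ii) with $x=X_t$ and $z=X_0$, the conditional probability that some path from $X_0$ to $X_{t+1}$ has $\varphi_{X_t}$-weight less than $1$ is at most $\delta$. The strong law for martingales with bounded increments gives
$$\limsup_{n\to\infty}\frac{b_n}n\leq\delta\quad\mbox{a.s.}$$
We insert this bound, \eqref{eq:e} and Lemma \ref{lem:overlap} into Lemma \ref{lem:dist}. Since $B=5/(c_0\delta^2)$, we obtain
$$\liminf_{n\to\infty}\frac{d(X_0,X_n)}n\geq1-\delta-\frac{6D}\Delta-\frac{C}{\delta^2\sqrt\Delta}\quad\mbox{a.s.}$$
If $\Delta<\infty$, choose $\delta=\Delta^{-1/6}$. If $\Delta=\infty$, the last two terms vanish and we let $\delta$ tend to $0$ along a sequence. In both cases \eqref{eq:goal} follows. \qed

\section{Discussion}\label{sec:discussion}
The excluded minor entered the proof only through Lemmas \ref{lem:sparse} and \ref{lem:cross}. Some such hypothesis is needed even for the speed to exist.

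\begin{ex}\label{ex:osc}
Let $(n_k)_{k\geq1}$ be positive integers. We build a connected graph whose vertices have types $k\geq1$. A vertex of type $k$ belongs to one clique of $n_k$ vertices of type $k$. It also has $2^k$ neighbors of type $k+1$ and, if $k\geq2$, it has $2^k$ neighbors of type $k-1$. There are no other edges, and every edge between different types is a bridge. Give the root type $k$ with probability $2^{-k}$.

Up to isomorphism, an oriented edge is determined by the types of its endpoints. The expected number of edges of type $(k,k+1)$ leaving the root is $1$, and the same holds for type $(k+1,k)$. So \eqref{eq:mtp} holds for functions supported on pairs of neighbors, which implies unimodularity \cite[Proposition 2.2]{AL}. The law is ergodic because it is carried by a single graph, and $\Delta=\infty$. For $n_k\equiv1$ we get a tree to which Theorem \ref{thm:tree} applies.

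We now take $n_k=1$ except along a sequence $k_1<k_2<\cdots$, chosen inductively from $k_0=0$. Suppose that $n_k$ is fixed for $k\leq k_{j-1}$. If all later $n_k$ were $1$, the blocks of the graph would have bounded size and Theorem \ref{thm:main} would apply. For that graph there is thus a time $t_j\geq j$ such that
$$\P[d(X_0,X_{t_j})\geq(1-1/j)t_j]\geq1-2^{-j}.$$
Choose $k_j>k_{j-1}$ so that the type of the root is less than $k_j-t_j$ with probability at least $1-2^{-j}$. On this event the law of $d(X_0,X_{t_j})$ does not depend on the $n_k$ with $k\geq k_j$. Neither does the law of the first time $\sigma_j$ at which the walk reaches type $k_j$. This time is finite, since the changes of type form a reflected simple random walk. Finally, choose $n_{k_j}$ so large that, with probability at least $1-2^{1-j}$, we have $\sigma_j\geq1$ and the walk stays in one clique from time $\sigma_j$ to time $(j+1)\sigma_j$.

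By the Borel--Cantelli lemma, almost surely
$$\liminf_{n\to\infty}\frac{d(X_0,X_n)}n=0\quad\mbox{and}\quad\limsup_{n\to\infty}\frac{d(X_0,X_n)}n=1.$$
\end{ex}

It is also essential that the graph be simple.

\begin{ex}
Replace the edges of $\Z$ by bundles of parallel edges whose sizes are positive, independent and identically distributed with infinite mean. The resulting multigraph is planar, unimodular and ergodic, and $\Delta=\infty$. The resistances of the bundles have infinite sum in both directions, so the walk is recurrent and cannot have positive speed.
\end{ex}

By Theorem \ref{thm:tree}, the exponent $1/6$ in Theorem \ref{thm:main} cannot be raised above $1$. We leave two questions open.

\begin{que}
Does $v\geq1-C_r/\Delta$ hold under the hypotheses of Theorem \ref{thm:main}?
\end{que}

\begin{que}
Is the speed equal to $1$ when $\Delta=\infty$ and $G$ is only assumed to contain no subdivision of $K_r$?
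\end{que}

\end{document}
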